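\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Realisability of tree decompositions in the maximum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A well-positioned bar-joint framework in $d$-dimensional $\ell^\infty$-space is
isostatic precisely when its framework colouring splits the edges into $d$
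spanning trees. Clinch and Kitson proved that every such splitting occurs in the
plane, and asked whether this remains true for $d\geq 3$. We show that it fails
in every dimension $d\geq3$. In fact tree decompositions are universal: the
realisations of an arbitrary edge-coloured graph are exactly the restrictions of
the realisations of some $d$-tree decomposition. It follows that realisability
is NP-complete. For multigraphs, both the failure and the NP-completeness
persist when the trees may be chosen freely. The main tool is a Henneberg-type
construction in which coloured $0$-extensions impose inequalities on their
neighbours.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central aim of rigidity theory is to read off from a graph whether it can be
built as a rigid structure of bars and joints. In Euclidean space this is a
long-standing difficulty beyond the plane, but other norms appear more
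tractable. Kitson and Power \cite{KP} conjectured that, for $q\neq2$, a simple
graph has an isostatic placement in $d$-dimensional $\ell^q$-space exactly when
it is an edge-disjoint union of $d$ spanning trees, and they proved this for
$d=2$. (See \cite{DK,DKN,Kit,ST} for related results.) For the maximum norm the
trees are visible in the framework itself. Each edge is coloured by the
coordinate in which it is longest, and the framework is isostatic exactly when
each colour class is a spanning tree. Clinch and Kitson \cite{CK} showed that in
the plane the two trees can be prescribed in advance, even for multigraphs. They
asked whether the same holds for $d\geq3$, noting that a positive answer would
prove the $\ell^\infty$ case of the conjecture.

In this article we answer their question in the negative for every $d\geq3$, and
we determine how badly the statement fails. Our starting point is the method used
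by Kitson, Nixon and Schulze \cite{KNS} for symmetric frameworks in the
$\ell^\infty$-plane, which also underlies \cite{CK}. There a graph is built by
Henneberg-type moves, and each new vertex is placed so that its edges receive
chosen colours. We use the same moves for the opposite purpose. Once three
colours are available, the mere existence of a position for the new vertex
restricts its neighbours, and these restrictions can be programmed. A similar
change between dimensions two and three was found by Edmonds \cite{Edm} for the
different problem of embedding a given metric isometrically. Dewar \cite{Dew}
has shown that global rigidity in the maximum norm is NP-hard to decide.

In Sect.~\ref{Sect:Colourings}, we describe framework colours by means of $d$
partial orders. We then give a decomposition of $K_{2d}$ which cannot be
realised (Theorem~\ref{thm:small}). No simple counterexample has fewer vertices.

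In Sect.~\ref{Sect:Inductive}, we prove the main result
(Theorem~\ref{thm:universal}). Any finite system of inequalities of the form
$|p_i(s)-p_i(t)|<|p_j(s)-p_j(t)|$ can be imposed, exactly, by a tree
decomposition built from $K_{2d}$ by $0$-extensions. Thus for $d\geq 3$ tree
decompositions are no easier to realise than arbitrary edge-coloured graphs.

In Sect.~\ref{Sect:Applications}, we deduce that realisability is NP-complete
for each fixed $d\geq3$ (Theorem~\ref{thm:np}). We also show that it fails for
graphs of arbitrarily large girth (Theorem~\ref{thm:girth}).

In Sect.~\ref{Sect:Recolouring}, the trees are no longer prescribed. We find
multigraphs which are unions of $d$ spanning trees but have no realisable
decomposition at all, and we show that this version of the problem is also
NP-complete (Corollary~\ref{cor:multi}). So the multigraph form of the
Kitson--Power conjecture, which holds in the $\ell^\infty$-plane by \cite{CK}, is
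false in all higher dimensions. The conjecture for simple graphs is neither
proved nor disproved here.

\section{Framework colourings and tree decompositions}
\label{Sect:Colourings}

Throughout, $d\geq2$ and $[d]=\{1,\ldots,d\}$. The space $\bR^d$ has standard
basis $e_1,\ldots,e_d$ and norm $\|x\|_\infty=\max_i|x_i|$, and
$\one=e_1+\cdots+e_d$. All graphs are finite, and they are simple except in
Sect.~\ref{Sect:Multi}.

\subsection{Realisations}
The \emph{colour set} of a pair of distinct points $x,y\in\bR^d$ is
$\{i\in[d]:|x_i-y_i|=\|x-y\|_\infty\}$. The pair has \emph{colour $i$} if this
set is $\{i\}$. Colours are unaffected by translations and by changing the sign
of a coordinate.

A \emph{placement} of a set $V$ is an injective map $p:V\to\bR^d$, and we write
$p_i(v)$ for the $i$-th coordinate of $p(v)$. A \emph{framework} $(G,p)$
consists of a graph $G=(V,E)$ and a placement of $V$. It is
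\emph{well-positioned} if $\{p(u),p(v)\}$ has a colour for each $uv\in E$. In
that case the edge-length map is differentiable at $p$. The framework is
\emph{isostatic} if the differential is surjective and its kernel consists of
the translations. The edges of any one colour form a \emph{monochrome subgraph}.

\begin{theorem}[{\cite[Propositions 4.3 and 4.4]{KP}}]\label{thm:KP}
A well-positioned framework in $(\bR^d,\|\cdot\|_\infty)$ is isostatic if and
only if its $d$ monochrome subgraphs are spanning trees.
\end{theorem}

\begin{definition}
A \emph{coloured graph} is a graph together with a map $\kappa:E\to[d]$.
\begin{enumerate}[(a)]
\item A \emph{realisation} is a placement $p$ of $V$ such that $\{p(u),p(v)\}$
has colour $\kappa(uv)$ for every $uv\in E$.
\item The coloured graph is a \emph{$d$-tree decomposition} if
$T_i=\kappa^{-1}(i)$ is a spanning tree for every $i\in[d]$.
\end{enumerate}
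\end{definition}

Realisations are defined by strict inequalities, so they form an open set.

\begin{problem}[{\cite[Sect.~6]{CK}}]\label{prob:CK}
Let $d\geq3$. Does every $d$-tree decomposition have a realisation?
\end{problem}

\subsection{Cone orders}
For $x,y\in\bR^d$ and $i\in[d]$, write $x<_iy$ if $y_i-x_i>|y_l-x_l|$ for all
$l\neq i$. Then $\{x,y\}$ has colour $i$ if and only if $x<_iy$ or $y<_ix$.

\begin{lemma}\label{lem:order}
Let $w,x,y,z\in\bR^d$ and let $i,j\in[d]$ be distinct.
\begin{enumerate}[(i)]
\item The relation $<_i$ is transitive.
\item If $y<_ix<_iw$ and $\{z,x\}$ has colour $i$, then $\{z,y\}$ or $\{z,w\}$
has colour $i$.
\item Suppose $\{z,x\}$ has colour $i$ and $\{z,y\}$ has colour $j$. If
$\sigma=\sgn(x_i-z_i)$, then $\sigma(y_i-x_i)<|y_j-x_j|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the triangle inequality. In (ii), either $z<_ix<_iw$ or
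$y<_ix<_iz$, and (i) applies. For (iii), we have
\[
\sigma(y_i-z_i)<|y_j-z_j|\leq|y_j-x_j|+|x_j-z_j|<|y_j-x_j|+\sigma(x_i-z_i).
\]
Subtracting $\sigma(x_i-z_i)$ gives the result.
\end{proof}

\subsection{Counterexamples of minimum order}
A $d$-tree decomposition on $n\geq2$ vertices has $d(n-1)\leq\binom n2$ edges,
and so $n\geq2d$.

\begin{example}\label{ex:K6}
The complete graph on $v_1,\ldots,v_6$ is the edge-disjoint union of the
spanning trees
\begin{align*}
T_1&=\{v_1v_2,\ v_2v_5,\ v_5v_4,\ v_4v_3,\ v_3v_6\},\\
T_2&=\{v_2v_3,\ v_3v_5,\ v_5v_1,\ v_1v_4,\ v_4v_6\},\\
T_3&=\{v_1v_3,\ v_2v_4,\ v_1v_6,\ v_2v_6,\ v_5v_6\}.
\end{align*}
\end{example}

\begin{theorem}\label{thm:small}
For every $d\geq3$ there is a $d$-tree decomposition of $K_{2d}$ with no
realisation.
\end{theorem}

\begin{proof}
Given a $k$-tree decomposition of $K_{2k}$, label its vertices
$u_1,\ldots,u_k$, $w_1,\ldots,w_k$ and add two vertices $u,w$. Put $uw_i$ and
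$wu_i$ in $T_i$ for each $i\in[k]$. Let $T_{k+1}$ consist of $uw$ and all the
edges $uu_i$ and $ww_i$. The result is a $(k+1)$-tree decomposition of
$K_{2k+2}$. Starting from Example~\ref{ex:K6}, we obtain a $d$-tree decomposition
of $K_{2d}$ in which $T_1$ contains the path $v_1v_2v_5v_4v_3$ and $T_2$ contains
the path $v_2v_3v_5v_1v_4$.

Suppose it has a realisation, and identify each vertex with its position. Every
pair of vertices is an edge, and $T_i$ contains no triangle. By
Lemma~\ref{lem:order}(i), no three vertices satisfy $y<_ix<_iw$. Hence the
direction of $<_i$ alternates along each path in $T_i$. After changing the signs
of coordinates, we may assume that $v_1<_1v_2$ and $v_2<_2v_3$. The two paths then
give $v_3<_1v_4$ and $v_4<_2v_1$. The functional $x\mapsto x_1+x_2$ is strictly
increasing for both $<_1$ and $<_2$. It therefore increases strictly around the
cycle $v_1v_2v_3v_4v_1$, which is impossible.
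\end{proof}

This answers Problem~\ref{prob:CK}. We next show that the obstructions are as
varied as they could be.

\section{An inductive construction of universal tree decompositions}
\label{Sect:Inductive}

\subsection{The base graph}
Let $\B$ be the complete graph on $a_1,\ldots,a_d,b_1,\ldots,b_d$, coloured as
follows. The edge $a_ib_i$ has colour $i$. For $i<j$, the edges $a_ia_j$ and
$b_ib_j$ have colour $i$, while $a_ib_j$ and $b_ia_j$ have colour $j$. The edges
of colour $i$ form a spanning double star with central edge $a_ib_i$. Thus $\B$
is a $d$-tree decomposition. The rigidity of $K_{2d}$ in the maximum norm is not
new (compare \cite{Dew}), but we need an explicit placement.

\begin{lemma}\label{lem:base}
Let $\alpha_i=3e_i-\sum_{l<i}e_l$. For each $M>0$, the map $a_i\mapsto
M\alpha_i$, $b_i\mapsto-M\alpha_i$ is a realisation of $\B$.
\end{lemma}

\begin{proof}
The pair $\{\alpha_i,-\alpha_i\}$ has colour $i$. For $i<j$, the required colours
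can be read from
\[
\alpha_i-\alpha_j=4e_i-3e_j+\sum_{i<l<j}e_l,\qquad
\alpha_i+\alpha_j=2e_i+3e_j-2\sum_{l<i}e_l-\sum_{i<l<j}e_l.\qedhere
\]
\end{proof}

\subsection{Henneberg-type operations}
A \emph{coloured $0$-extension} adds a vertex joined to $d$ distinct vertices by
one edge of each colour. It adds a leaf to each tree, so it turns a $d$-tree
decomposition into another one.

Call a coloured graph $H$ \emph{sequential} if its vertices are listed so that
the edges from each vertex to earlier vertices have distinct colours. The
\emph{completion} $\widehat H$ is formed from the disjoint union of $\B$ and $H$
as follows. Whenever $v\in V(H)$ has no edge of colour $i$ to an earlier vertex
of $H$, add the edge $va_i$ with colour $i$.

\begin{lemma}\label{lem:completion}
Let $H$ be a sequential coloured graph.
\begin{enumerate}[(i)]
\item $\widehat H$ is a $d$-tree decomposition, obtained from $\B$ by coloured
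$0$-extensions.
\item Every realisation of $H$ extends to a realisation of $\widehat H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), add the vertices of $H$ in the listed order. For (ii), let $p$ be a
realisation of $H$ and place $\B$ as in Lemma~\ref{lem:base}. The $i$-th
coordinate of $\alpha_i$ is strictly the largest in absolute value. So for large
$M$, the pair $\{p(v),M\alpha_i\}$ has colour $i$ for all $v\in V(H)$ and
$i\in[d]$, and the extended map is injective.
\end{proof}

\subsection{Markers and tests}
From now on $d\geq3$. The following lemma is where the third colour is needed.
The point $m$ marks one side of $x$ in the order $<_i$, and the point $z$ tests
whether $y$ lies too far on the other side.

\begin{lemma}\label{lem:test}
Let $i,j,k\in[d]$ be distinct, let $x,y\in\bR^d$ and let $\sigma\in\{\pm1\}$.
Consider the inequality
\begin{equation}\label{eq:test}
\sigma(y_i-x_i)<|y_j-x_j|.
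\end{equation}
\begin{enumerate}[(i)]
\item Suppose $\{x,m\}$ has colour $i$ and $\sigma=\sgn(x_i-m_i)$. If there is a
point $z$ such that $\{z,x\}$, $\{z,y\}$ and $\{z,m\}$ have colours $i$, $j$ and
$k$ respectively, then \eqref{eq:test} holds.
\item Suppose \eqref{eq:test} holds and $x_j\neq y_j$. Let
$m=x-\sigma\epsilon e_i$, where $\epsilon>0$ is sufficiently small. Then the
points $z$ as in (i) form a non-empty open set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $z<_ix<_im$ or $m<_ix<_iz$, then $\{z,m\}$ has colour $i$ by
transitivity, which is false. Hence $\sgn(x_i-z_i)=\sigma$, and
Lemma~\ref{lem:order}(iii) gives \eqref{eq:test}.

(ii) By translating and changing the signs of coordinates, we may assume that
$x=0$, $\sigma=1$, $y_j>0$ and $y_k\geq0$. Let
$0<\epsilon<\min\{y_j,\,y_j-y_i\}$ and put
\[
z=-re_i-(r-\epsilon)e_j+(r-\tfrac\epsilon2)e_k .
\]
For large $r$, the absolute values of the relevant coordinates are as follows.
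\[
\begin{array}{c|ccc}
 & i & j & k\\ \hline
x-z & r & r-\epsilon & r-\frac\epsilon2\\[2pt]
y-z & r+y_i & r+y_j-\epsilon & r-\frac\epsilon2-y_k\\[2pt]
m-z & r-\epsilon & r-\epsilon & r-\frac\epsilon2
\end{array}
\]
In each row the diagonal entry is strictly the largest. The remaining
coordinates do not depend on $r$. So $z$ has the required colours when $r$ is
large, and the condition is open.
\end{proof}

\subsection{The inductive construction}
A \emph{comparison} on a set $S$ is a triple $(\{s,t\},i,j)$, where $s,t\in S$
are distinct and $i,j\in[d]$ are distinct. A placement $p$ of $S$
\emph{satisfies} it if
\[
|p_i(s)-p_i(t)|<|p_j(s)-p_j(t)|.
\]

\begin{theorem}\label{thm:universal}
Let $d\geq3$ and let $\C$ be a set of comparisons on a finite set $S$. There is
a $d$-tree decomposition $\G$, whose vertex set contains $S$, such that the
following are equivalent for every placement $p$ of $S$.
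\begin{enumerate}[(i)]
\item $p$ extends to a realisation of $\G$.
\item $p$ satisfies every comparison in $\C$.
\end{enumerate}
Moreover, $\G$ has $4d+(3d+1)|S|+2|\C|$ vertices, it is obtained from $\B$ by
coloured $0$-extensions, and it can be constructed in polynomial time.
\end{theorem}

\begin{proof}
For each $i\in[d]$ fix a colour $i'\neq i$. We build a sequential coloured graph
$H$ by adding vertices in four stages.
\begin{enumerate}[(1)]
\item Begin with $d$ isolated vertices $r_1,\ldots,r_d$.
\item Add the elements of $S$, joining each of them to $r_i$ in colour $i$ for
every $i\in[d]$.
\item For each $i\in[d]$ and each $x\in S\cup\{r_i\}$, add a \emph{marker}
$m(x,i)$, joined to $x$ in colour $i$.
\item A \emph{test} $[x,i;y,j]$ is a vertex joined to $x$ in colour $i$, to $y$
in colour $j$, and to $m(x,i)$ in some colour $k\notin\{i,j\}$. For each $s\in S$
and $i\in[d]$, add tests $[r_i,i;s,i']$ and $[s,i;r_i,i']$. For each
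$(\{s,t\},i,j)\in\C$, add tests $[s,i;t,j]$ and $[t,i;s,j]$.
\end{enumerate}
Let $\G=\widehat H$. The last sentence of the theorem follows from
Lemma~\ref{lem:completion}(i) and a count of the vertices.

(i) $\Rightarrow$ (ii): Let $p$ be a realisation of $\G$ and fix $i\in[d]$. For
$x\in S\cup\{r_i\}$, put $\sigma(x)=\sgn\big(p_i(x)-p_i(m(x,i))\big)$. Let
$s\in S$ and $\delta=p(s)-p(r_i)$. Applying Lemma~\ref{lem:test}(i) to the tests
$[r_i,i;s,i']$ and $[s,i;r_i,i']$ gives
\[
\sigma(r_i)\delta_i<|\delta_{i'}|\qquad\text{and}\qquad
-\sigma(s)\delta_i<|\delta_{i'}|.
\]
The edge $r_is$ has colour $i$, so $|\delta_{i'}|<|\delta_i|$. Hence
$\sigma(s)=\sgn\delta_i=-\sigma(r_i)$. In particular, $\sigma$ takes a single
value $\sigma_0$ on $S$. Now let $(\{s,t\},i,j)\in\C$. The tests $[s,i;t,j]$ and
$[t,i;s,j]$ show that both $\sigma_0(p_i(t)-p_i(s))$ and its negative are less
than $|p_j(s)-p_j(t)|$. So the comparison is satisfied.

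(ii) $\Rightarrow$ (i): By Lemma~\ref{lem:completion}(ii), it is enough to extend
$p$ to a realisation of $H$. Choose $c$ larger than every coordinate of every
point of $p(S)$, and put $p(r_i)=c\one-Le_i$. For large $L$ we have
$p(r_i)<_ip(s)$ for all $s\in S$, and also $p_{i'}(r_i)\neq p_{i'}(s)$. Put
\[
p(m(s,i))=p(s)-\epsilon e_i\quad(s\in S),\qquad
p(m(r_i,i))=p(r_i)+\epsilon e_i .
\]
For small $\epsilon>0$, the points chosen so far are distinct and the edges
between them have the correct colours.

Each test meets the hypotheses of Lemma~\ref{lem:test}(ii), with $\sigma=-1$ at
$r_i$ and $\sigma=1$ on $S$. Indeed, for $[r_i,i;s,i']$ and $[s,i;r_i,i']$ the
left side of \eqref{eq:test} is negative and the right side is positive. For the
other tests, both hypotheses follow from the corresponding comparison. There are
finitely many tests, so one small $\epsilon$ serves for all of them. No two tests
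are adjacent, and each has a non-empty open set of valid positions. We can
therefore place them all, keeping $p$ injective.
\end{proof}

\begin{corollary}\label{cor:universal}
Let $d\geq3$ and let $H$ be any coloured graph. One can construct, in polynomial
time, a $d$-tree decomposition $\G$ with $V(H)\subseteq V(\G)$ such that the
realisations of $H$ are exactly the restrictions to $V(H)$ of the realisations of
$\G$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:universal} with $S=V(H)$ and the comparisons
$(\{s,t\},i,\kappa(st))$, for all $st\in E(H)$ and all $i\neq\kappa(st)$.
\end{proof}

\section{Application to the realisation problem}
\label{Sect:Applications}

\subsection{Complexity}
An instance of \textsc{Betweenness} is a finite set $A$ together with a list of
ordered triples of distinct elements of $A$. The question is whether $A$ has a
linear order in which $b$ lies between $a$ and $c$ for every listed triple
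$(a,b,c)$. This problem is NP-complete \cite{Opa}. The reduction below is in the
spirit of the work of Golumbic, Kaplan and Shamir \cite{GKS} on the sandwich
problem for permutation graphs.

\begin{theorem}\label{thm:np}
For each fixed $d\geq3$, it is NP-complete to decide whether a $d$-tree
decomposition has a realisation. This holds even for decompositions obtained
from $\B$ by coloured $0$-extensions.
\end{theorem}

\begin{proof}
As a certificate, take the sign of $p_i(u)-p_i(v)$ for all vertices $u,v$ and all
$i\in[d]$. Given these signs, the conditions on $p$ form a homogeneous system of
linear equations and strict linear inequalities. Its feasibility can be checked
by linear programming, so the problem is in NP.

Given an instance of \textsc{Betweenness}, let $H$ consist of the complete graph
on $A$ in colour $1$, together with two further vertices $z,z'$ for each triple
$(a,b,c)$. Join $z$ to $a$ in colour $1$, and to $b$ and $c$ in colour $2$. Join
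$z'$ to $c$ in colour $1$, and to $a$ and $b$ in colour $2$.

In a realisation of $H$, the relation $<_1$ is a linear order on $A$. By
Lemma~\ref{lem:order}(ii), neither $a$ nor $c$ is the middle element of
$\{a,b,c\}$. So $b$ is the middle element, as required.

Conversely, given a suitable order, identify $A$ with $\{1,\ldots,|A|\}$ and
place $a\in A$ at $ae_1$. For each triple, put
\[
p(z)=\tfrac12(b+c)e_1+\tfrac12\big(|b-c|+1\big)e_2 .
\]
The edges $zb$ and $zc$ have colour $2$. Since $b$ lies between $a$ and $c$, we
have $|a-\frac12(b+c)|\geq\frac12|b-c|+1$, so $za$ has colour $1$. Place $z'$ in
the same way, with $a$ and $c$ exchanged. A small perturbation makes $p$
injective.

Thus $H$ has a realisation if and only if the instance is solvable. Now apply
Corollary~\ref{cor:universal}.
\end{proof}

\subsection{Large girth}
The examples so far contain short cycles. We show that these are inessential,
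using the deletion method of Erd\H os \cite{Erd}.

\begin{lemma}\label{lem:chain}
Let $P\subset\bR^d$ consist of $2^d+1$ points, each pair of which has a colour.
Then $y<_ix<_iw$ for some $w,x,y\in P$ and some $i\in[d]$.
\end{lemma}

\begin{proof}
For $x\in P$, let $I(x)$ be the set of colours $i$ such that $y<_ix$ for some
$y\in P$. Two distinct points $x,w$ satisfy $I(x)=I(w)$, and we may assume that
$x<_iw$ for some $i$. Then $i\in I(w)=I(x)$, which gives $y$.
\end{proof}

\begin{theorem}\label{thm:girth}
For all $d\geq3$ and $g\geq3$ there is a $d$-tree decomposition of girth greater
than $g$ with no realisation.
\end{theorem}

\begin{proof}
Let $S$ be a set of size $n$, where $n$ is large in terms of $d$ and $g$. A
\emph{probe} is a tuple $(x,y,w,i)$ with $x,y,w\in S$ distinct and $i\in[d]$. We
regard it as a new vertex joined to $x$, $y$ and $w$ in the colours $i$, $i+1$
and $i+2$ modulo $d$. A placement $p$ of $S$ \emph{blocks} the probe if
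$p(y)<_ip(x)<_ip(w)$. By Lemma~\ref{lem:order}(ii), a blocked probe has no valid
position.

Consider the hyperplanes
\[
p_i(x)-p_i(y)=\pm\big(p_j(x)-p_j(y)\big)\qquad(x\neq y,\ i\neq j)
\]
in $(\bR^d)^S$. There are at most $d^2n^2$ of them, so they determine at most
$(d^2n^2+1)^{dn}=e^{O(n\log n)}$ open cells. On each cell every pair has a colour,
and the set of blocked probes is constant. Let $k=2^d+1$. By
Lemma~\ref{lem:chain}, each $k$-subset of $S$ carries a blocked probe. So each
cell blocks at least $\binom n3/\binom k3\geq cn^3$ probes, where $c=c(d)>0$.

Select each probe independently with probability $\pi=n^{-2+1/g}$. By the
Chernoff bound, a given cell blocks fewer than $\frac12cn^{1+1/g}$ selected
probes with probability at most $\exp(-\frac18cn^{1+1/g})$. Hence, with
probability tending to $1$, every cell blocks at least $n$ selected probes.

A pair of elements of $S$ lies in at most $6dn$ probes. So in the bipartite graph
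formed by $S$ and the selected probes, the expected number of cycles of length
$2h\leq g$ is at most $n^h(6dn\pi)^h=O(\sqrt n)$. We can therefore fix a selection
in which every cell blocks at least $n$ probes and there are fewer than $n$
cycles of length at most $g$. Delete one probe from each such cycle. The
resulting coloured graph $H$ has girth greater than $g$, and every cell still
blocks one of its probes. A realisation of $H$ could be perturbed so that its
restriction to $S$ lies in a cell. Hence $H$ has no realisation.

It remains to extend $H$ to a tree decomposition without creating short cycles.
The free group on $d$ generators is residually finite, so there are finite
connected $2d$-regular Cayley graphs of arbitrarily large girth. A connected
vertex-transitive graph of degree $2d$ is $2d$-edge-connected \cite{Mad}, and so
contains $d$ edge-disjoint spanning trees \cite{NW,Tut}. We thus obtain a $d$-tree
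decomposition $\G_0$ of girth greater than $g$, with maximum degree at most $2d$
and arbitrarily many vertices. In particular, we may assume that $\G_0$ has a set
$U$ of $d|V(H)|$ vertices at pairwise distance greater than $g$.

The graph $H$ is sequential, with $S$ listed first. Add its vertices to $\G_0$ by
coloured $0$-extensions, using a different vertex of $U$ for each missing edge.
A cycle in the resulting decomposition lies in $H$, or lies in $\G_0$, or
contains a path in $\G_0$ between two vertices of $U$. In each case its length
exceeds $g$. The decomposition contains $H$, so it has no realisation.
\end{proof}

\section{Realisations with a free choice of trees}
\label{Sect:Recolouring}

For the Kitson--Power conjecture it is enough that one decomposition of each
graph be realisable. We now consider this weaker requirement.

\subsection{Multigraphs}\label{Sect:Multi}
Reducing a simple graph by inverse Henneberg moves may create parallel edges.
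For this reason Clinch and Kitson \cite[Sect.~4]{CK} work with loopless
multigraphs. A placement $p$ \emph{realises} a $d$-tree decomposition of a
multigraph if, for each pair of adjacent vertices $u,v$, the colour set of
$\{p(u),p(v)\}$ is exactly the set of colours of the edges joining $u$ and $v$.
They prove that every $2$-tree decomposition of a multigraph has a realisation.

Let $d\geq3$ and let $H$ be a simple graph. Define a multigraph $G(H)$ with vertex
set $\{o\}\cup V(H)\cup\{b_e:e\in E(H)\}$ as follows. Each $v\in V(H)$ is joined
to $o$ by $d$ parallel edges. For each $e=uv\in E(H)$, the vertex $b_e$ is joined
to $o$ by $d-2$ parallel edges, and to each of $u$ and $v$ by a single edge. This
multigraph is built from $o$ by adding vertices of degree $d$, so it is an
edge-disjoint union of $d$ spanning trees.

Let $\Lambda_d$ be the graph on $\{\pm1\}^d$ in which two vectors are adjacent
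when they differ in exactly one or exactly two coordinates.

\begin{theorem}\label{thm:multi}
Let $d\geq3$ and let $H$ be a simple graph. The following are equivalent.
\begin{enumerate}[(i)]
\item Some $d$-tree decomposition of $G(H)$ has a realisation.
\item There is a graph homomorphism from $H$ to $\Lambda_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Let $p$ be a realisation with $p(o)=0$. For $v\in V(H)$,
the $d$ edges joining $o$ and $v$ have distinct colours. Hence $p(v)=R_v\sigma^v$
for some $R_v>0$ and $\sigma^v\in\{\pm1\}^d$. We show that $v\mapsto\sigma^v$ is a
homomorphism.

Let $e=uv\in E(H)$ and write $b=p(b_e)$. Since $b_e$ has degree $d$, it meets
each tree in exactly one edge. Let $ub_e$ and $vb_e$ have colours $i$ and $j$,
and put $\rho=\|b\|_\infty$. Then $|b_i|,|b_j|<\rho$, while $|b_l|=\rho$ for all
$l\notin\{i,j\}$. For such $l$,
\[
|b_l-R_u\sigma^u_l|<|b_i-R_u\sigma^u_i|<\rho+R_u,
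\]
and so $\sigma^u_l=\sgn b_l$. In the same way $\sigma^v_l=\sgn b_l$. Thus
$\sigma^u$ and $\sigma^v$ differ in at most two coordinates.

Suppose that $\sigma^u=\sigma^v$. After changing signs we may assume that both
equal $\one$. As $d\geq3$, there is some $l\notin\{i,j\}$, and $b_l=\rho>b_i$. If
$b_i\geq R_u$ then $|b_i-R_u|<|b_l-R_u|$, contrary to the colour of $ub_e$. So
$b_i<R_u$, and
\[
R_u-b_i>|R_u-b_j|\geq R_u-b_j .
\]
Hence $b_i<b_j$. The same argument applied to $vb_e$ gives $b_j<b_i$, a
contradiction.

(ii) $\Rightarrow$ (i): Let $v\mapsto\sigma^v$ be a homomorphism. Put $p(o)=0$ and
$p(v)=R_v\sigma^v$. For $e=uv$, choose distinct $i,j$ such that
$\sigma^u_j\neq\sigma^v_j$ and $\sigma^u_l=\sigma^v_l$ for all $l\notin\{i,j\}$.
Put
\[
p(b_e)=-\tfrac14\sigma^u_ie_i+\tfrac12\sigma^u_je_j
+\rho_e\sum_{l\notin\{i,j\}}\sigma^u_le_l .
\]
First take all $R_v$ and $\rho_e$ equal to $1$. The $i$-th and $j$-th coordinates
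of $p(u)-p(b_e)$ have absolute values $\frac54$ and $\frac12$. For $p(v)-p(b_e)$,
the $i$-th is at most $\frac54$ in absolute value and the $j$-th has absolute
value $\frac32$. All other coordinates of these two vectors vanish. So $ub_e$ has
colour $i$ and $vb_e$ has colour $j$. The colour set of $\{0,p(b_e)\}$ is
$[d]\setminus\{i,j\}$, and that of $\{0,p(v)\}$ is $[d]$.

These colour sets persist when the numbers $R_v$ and $\rho_e$ are distinct and
close to $1$, and then $p$ is injective. Each vertex other than $o$ is added with
one edge of each colour, so the colour classes are spanning trees.
\end{proof}

\begin{corollary}\label{cor:multi}
Let $d\geq3$.
\begin{enumerate}[(i)]
\item There is a multigraph which is an edge-disjoint union of $d$ spanning trees
and none of whose $d$-tree decompositions has a realisation.
\item It is NP-complete to decide whether an edge-disjoint union of $d$ spanning
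trees has a realisable $d$-tree decomposition.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $H=K_{2^d+1}$ in Theorem~\ref{thm:multi}. For (ii), membership in
NP follows as in Theorem~\ref{thm:np}, with the decomposition added to the
certificate. Hell and Ne\v set\v ril \cite{HN} proved that deciding the existence
of a homomorphism to a fixed non-bipartite simple graph is NP-complete. The graph
$\Lambda_d$ contains a triangle, so Theorem~\ref{thm:multi} gives the hardness.
\end{proof}

\begin{example}
The graph $\Lambda_3$ is complete $4$-partite, its parts being the antipodal
pairs. So for $d=3$, the multigraph $G(H)$ has a realisable decomposition if and
only if $H$ is $4$-colourable. Taking $H=K_5$ gives a counterexample on $16$
vertices.
\end{example}

\subsection{Simple graphs}
A \emph{$j$-extension} of a simple graph deletes $j$ edges and adds a vertex
joined to $d+j$ distinct vertices, which include the ends of the deleted edges.
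For $j=0$, a free choice of colours removes every obstruction. The proof uses the
standard dual variables of the assignment problem.

\begin{proposition}\label{prop:zero}
If a simple graph has an isostatic placement in $(\bR^d,\|\cdot\|_\infty)$, then
so does each of its $0$-extensions. In particular, the graphs constructed in
Theorems~\ref{thm:universal} and~\ref{thm:np} have isostatic placements.
\end{proposition}

\begin{proof}
Let $p$ be an isostatic placement and let $v_1,\ldots,v_d$ be the neighbours of
the new vertex. Perturb $p$ so that the $d!$ sums $\sum_ip_{\pi(i)}(v_i)$, taken
over the permutations $\pi$ of $[d]$, are distinct. Relabel the neighbours so
that the identity gives the largest sum.

In the complete directed graph on $[d]$, give the arc $(i,l)$ the weight
$p_i(v_i)-p_l(v_i)-\epsilon$. By the choice of labelling, every directed cycle has
positive weight when $\epsilon>0$ is small. Let $y_i$ be the least weight of a
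directed walk starting at $i$, where the empty walk is allowed. Then
$y_i\leq p_i(v_i)-p_l(v_i)-\epsilon+y_l$, and so
\[
p_i(v_i)-y_i>p_l(v_i)-y_l\qquad(l\neq i).
\]
For large $r$, the point $z=y-r\one$ satisfies $z<_ip(v_i)$ for every $i$. Placing
the new vertex at $z$ adds a leaf to each monochrome tree, and
Theorem~\ref{thm:KP} applies. The last statement follows from
Lemma~\ref{lem:base}.
\end{proof}

In the plane, the moves of \cite{KNS} which add one vertex and delete one or two
edges are carried out without moving the old vertices. This is not always
possible in higher dimensions, whatever colours the new edges receive.

\begin{proposition}\label{prop:higher}
Suppose that $j=1$ and $d\geq4$, or that $j=2$ and $d\geq3$. Then there is an
isostatic framework $(G,p)$ in $(\bR^d,\|\cdot\|_\infty)$ and a $j$-extension $G'$
of $G$ such that $p$ does not extend to an isostatic placement of $G'$.
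\end{proposition}

\begin{proof}
Let $H$ have vertices $x_1,\ldots,x_{d+j}$, and put $p(x_t)=te_1$. If $j=1$, give
$H$ the single edge $x_2x_3$ and call $x_3$ \emph{special}. If $j=2$, give $H$ the
edges $x_1x_2$ and $x_4x_5$, and call $x_2$ and $x_4$ special. Give these edges
colour $1$ and list the special vertices last. By Lemma~\ref{lem:completion}, $p$
extends to an isostatic placement of $G=\widehat H$. Each special vertex has just
one edge of colour $1$ in $G$, namely its edge in $H$.

Form $G'$ by deleting $E(H)$ and joining a new vertex $z$ to
$x_1,\ldots,x_{d+j}$. Suppose that some position for $z$ is isostatic. By
Theorem~\ref{thm:KP}, the edges from $z$ to the special vertices have colour $1$,
and at least $d-1$ edges at $z$ have other colours. By
Lemma~\ref{lem:order}(ii), no special vertex lies between the far ends of two of
these other edges. So there are at most $\max\{2,d-2\}$ of them when $j=1$, and at
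most $d-2$ when $j=2$. In both cases this is less than $d-1$, a contradiction.
\end{proof}

\section{Concluding remarks}

Together with \cite{CK}, our results determine the realisation problem in every
dimension. All $d$-tree decompositions are realisable when $d=2$. When $d\geq3$,
Theorem~\ref{thm:np} shows that there is no good characterisation of the
realisable ones unless $\mathrm{NP}=\mathrm{coNP}$.

Whether every simple edge-disjoint union of $d$ spanning trees has some isostatic
placement in $(\bR^d,\|\cdot\|_\infty)$ remains open for $d\geq3$. Three features
of the planar proofs are now known to be unavailable. The trees cannot be fixed
in advance (Theorem~\ref{thm:small}), the induction cannot run over all
multigraphs (Corollary~\ref{cor:multi}), and a new vertex cannot always be added
to a given placement (Proposition~\ref{prop:higher}).

It is tempting to turn Theorem~\ref{thm:multi} into a counterexample for simple
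graphs by replacing $o$ with a large rigid subgraph and spreading the parallel
edges over its vertices. By Proposition~\ref{prop:zero} this cannot succeed. A
smallest simple counterexample, if there is one, has minimum degree at least
$d+1$.

\end{document}
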